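\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bs}[1]{\{0,1\}^{#1}}
\newcommand{\StE}{\mathsf{S}_2\mathsf{E}}
\newcommand{\StP}{\mathsf{S}_2\mathsf{P}}
\newcommand{\FStP}{\mathsf{FS}_2\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\Avoid}{\textnormal{\textsc{Avoid}}}
\newcommand{\Range}{\mathrm{Range}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\oracle}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof That Symmetric Exponential Time\\
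Requires Near-Maximum Circuit Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Hirahara, and Ren (STOC'24) that
symmetric exponential time requires circuits of size $2^n/n$. We obtain it in the
stronger form due to Li (STOC'24): without advice, on all large input lengths, and
relative to every oracle.

As in those works, the lower bound comes from a single-valued $\FStP$ algorithm for
range avoidance. Our algorithm does not simulate Korten's reduction, so it has no
computational history to define, compress, or check. It also handles one bit of
stretch directly. We score the seeds of a GGM tree by a three-line recursion, take
the best seed, and find a non-output along one path of its tree. The analysis
consists of two short lemmas. The witnesses have $3n+O(\log n)$ bits, compared with
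$O(n^2)$ in Li's algorithm.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Most Boolean functions on $n$ bits need more than $2^n/n$ gates~\cite{Sha49,FM05},
but the counting argument that shows this does not name any of them. For over two
decades, the best uniform upper bound on such a function was
$\mathsf{E}^{\Sigma_2\mathsf{P}}$~\cite{Kan82,MVW99}. Chen, Hirahara, and
Ren~\cite{CHR24} lowered it to $\StE/_1$, symmetric exponential time with one advice
bit. Li~\cite{Li24} then found a much simpler proof, which removes the advice and
works on all large input lengths. Building on it, Korten and Pitassi~\cite{KP24}
reduced the task to finding the minimum of a linear order.

The proofs in~\cite{CHR24,Li24} share a plan. They run an exponential-time algorithm
with an $\NP$ oracle, show that its computational history has a short description,
and design a verifier that tells the true description from a false one. Most of the
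work goes into handling the history, which suggests the following question.

\begin{quote}
Can the hard function be defined directly, with no long computation to simulate?
\end{quote}

\subsection{Our Results}

\paragraph{The circuit lower bound.}
We give such a definition, and with it a new proof of the following theorem. Since
$\StE\subseteq\StE/_1$, the statement includes the main theorem of~\cite{CHR24}.

\begin{theorem}[\cite{CHR24,Li24}]\label{thm:main}
Some language in $\StE$ has circuit complexity greater than $2^n/n$ on every
sufficiently large input length $n$. The same is true relative to every oracle.
\end{theorem}

\paragraph{The algorithm for range avoidance.}
An instance of the range avoidance problem \Avoid{}~\cite{KKMP21,Kor21} is a circuit
$C\colon\bs{n}\to\bs{n+1}$. A solution is a \emph{non-output} of $C$, that is, a
string in $\bs{n+1}\setminus\Range(C)$. Theorem~\ref{thm:main} follows from a
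single-valued $\FStP$ algorithm for this problem that uses $C$ as a black box.

\begin{theorem}\label{thm:avoid}
There are a deterministic polynomial-time oracle algorithm $V$ and a length
$\ell(n)=3n+O(\log n)$ with the following property. For every $n\ge1$ and every
function $C\colon\bs{n}\to\bs{n+1}$, there are a non-output $y_C$ of $C$ and a
witness $\pi_\star\in\bs{\ell(n)}$ such that
\[
V^C(1^n,\pi_\star,\pi)=V^C(1^n,\pi,\pi_\star)=y_C
\qquad\text{for every }\pi\in\bs{\ell(n)}.
\]
\end{theorem}

Apart from the witness length, this is Li's theorem. Our proofs of
Theorems~\ref{thm:main} and~\ref{thm:avoid} use no outside results. The consequences
for other classes are collected in Corollary~\ref{cor:rest}.

\subsection{Intuitions}

For this discussion, let $C$ map $n$ bits to $2n$ bits. A seed $x\in\bs{n}$ then
grows a binary tree of depth $n$, known as a GGM tree~\cite{GGM86}: the root is
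labelled $x$, and the children of a node labelled $w$ get the two halves of $C(w)$.
Both the seeds and the leaves are indexed by $\bs{n}$, so we may form Cantor's
diagonal. Let $d(x)$ be the label of leaf $x$ in the tree of $x$.

\paragraph{The seed farthest from the diagonal.}
Score a seed by the list of its leaf labels XORed with the list $d$, and let $x$ have
the lexicographically largest score. Even this seed scores zero at one leaf, and we
know which: leaf $x$. Any other label there would be better. Try to carry this
improvement up to the root, each time replacing the parent's label by a preimage of
its new pair of children. If we reached the root, we would have a better seed
than~$x$. So we get stuck on the way, at a pair that is a non-output of $C$.

\paragraph{Making scores comparable.}
A verifier must decide which of two seeds is better. This looks hard, since scores
are exponentially long and different labels may generate the same leaves. The remedy
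is to \emph{append each label to the score of its own subtree}. Then two subtrees in
the same position have equal scores exactly when their top labels are equal. The best
seed becomes unique, and two scores can be compared by walking down one path. The
argument above survives, because a label is less significant than everything below it.

\subsection{Proof Overview}

To handle one bit of stretch, we let a label grow from $n$ to $2n$ bits, one bit per
step, before we cut it in half. Call a node \emph{beaten} if another label would
score higher in its position. In the tree of the best seed $x$, the root is not
beaten and leaf $x$ is. Take the first beaten node on the path between them, say at
depth $i$, and the least label $z$ that beats it. Then $z$ begins with a non-output
of $C$. The witness is $(x,i,z)$, and the verifier compares two witnesses one
coordinate at a time.

\subsection{Discussions}

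\subsubsection{Previous approaches}

Li's proof~\cite{Li24} already dispenses with the win-win argument and the
Reed--Muller codes of~\cite{CHR24}. It has four steps.
\begin{enumerate}
\item Run Korten's reduction~\cite{Kor21} in post-order, on a tree whose leaves list
all strings of length $2n$. The history of this run is a partially labelled tree.
\item Show that the history is determined by the labels of $O(n)$ nodes hanging off
one path, and that every label can be recovered from these.
\item Build a selector that finds the true description among two candidates.
\item Pass from output length $2n$ to $n+1$, by an $\mathsf{FP}^{\NP}$ reduction
from~\cite{Kor21} and the closure of single-valued $\FStP$ under
$\mathsf{FP}^{\NP}$ post-processing from~\cite{CHR24}.
\end{enumerate}
Our proof needs neither the run in step~1 nor the description lemma in step~2. Every
tree in it is complete and is computed forwards from one seed, so the verifier never
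meets a partial labelling or two runs that stop in different places. Step~4 shrinks
to one case in the definition of the tree. What is left is a comparison of two labels
(Lemma~\ref{lem:compare}), which does the work of step~3, and a short extremal
argument (Lemma~\ref{lem:first}).

\subsubsection{Where the ideas come from}

Diagonalizing against a tree of iterated maps goes back to the proof of the weak
pigeonhole principle by Paris, Wilkie, and Woods~\cite{PWW88}; see also~\cite{KP24}.
Je\v{r}\'abek~\cite{Jer04} and Korten~\cite{Kor21} connected such trees to circuit
complexity. Gaining stretch by iterating $C$ is standard and appears in~\cite{Kor21}.
The route from a single-valued algorithm for \Avoid{} to the $\StE$ lower bound is
that of~\cite{CHR24}. Post-order, and the descent from a disagreement towards the
leaves, both appear in Li's proof. The idea of ranking all witnesses in one linear
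order is due to Korten and Pitassi~\cite{KP24}; as we understand their proof, the
objects ranked there are still partial histories.\footnote{The step-by-step
comparison above is with~\cite{Li24}. Our account of the proofs in~\cite{PWW88,KP24}
is from memory. We have not compared our proof with the expositions
in~\cite{Kor25,CHLR26}, or with the treatment of \Avoid{} by downward
self-reducibility in~\cite{GGLS25}.}

What we believe to be new is to optimize over the seeds alone, to read the answer off
the optimal seed's own diagonal path, and to place the one-bit steps inside the tree.

\section*{Organization}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:tree} introduces the
scores and proves the two lemmas about them. Section~\ref{sec:lb} describes the
verifier and derives the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $\eps$ for the empty string, $\circ$ for concatenation, and $\oplus$ for
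bitwise XOR. Logarithms are in base $2$. Strings of equal length are ordered
lexicographically. Thus, if two distinct strings are cut into blocks at the same
positions, they compare as their first differing blocks do.

\subsection{Complexity Classes}

\begin{definition}[\cite{Can96,RS98}]\label{def:S2}
A language $L$ belongs to $\StE$ if there is a deterministic verifier
$W(u,\pi_1,\pi_2)$, with witness length and running time $2^{O(|u|)}$, such that
\[
u\in L\implies\exists\pi_1\forall\pi_2\;W(u,\pi_1,\pi_2)=1,
\qquad
u\notin L\implies\exists\pi_2\forall\pi_1\;W(u,\pi_1,\pi_2)=0.
\]
Replacing $2^{O(|u|)}$ by $\poly(|u|)$ gives $\StP$.
\end{definition}

A \emph{single-valued $\FStP$ algorithm} is the analogue for functions. Its verifier
prints a string, and on each input there is one string that either prover can force,
as in Theorem~\ref{thm:avoid}.

Circuits may use all Boolean gates of fan-in two, and size is the number of gates.
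Oracle gates are charged for their input wires, as usual: one of fan-in $k\ge1$ adds
$k$ to the size.

\subsection{The Truth Table Generator}

Finding a hard function is an instance of \Avoid{}, by the following standard fact.
We include the encoding, which is essentially that of~\cite{FM05}, in order to cover
oracle gates.

\begin{fact}\label{fact:tt}
Let $\oracle$ be an oracle and write $N=2^n$. There are functions
$\TT_n\colon\bs{N-1}\to\bs{N}$, uniformly computable in time $\poly(N)$ with oracle
$\oracle$, such that for all large $n$ the range of $\TT_n$ contains the truth table
of every $n$-input $\oracle$-oracle circuit of size at most $s=\lfloor 2^n/n\rfloor$.
\end{fact}

\begin{proof}
Traverse the circuit depth-first from its output. At a new gate, write its type
(with the fan-in in unary, for an oracle gate) and visit its inputs in order. At a
variable or a gate seen before, write a pointer to it in $\lceil\log(n+s)\rceil$
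bits, numbering the gates by first visit. A flag bit distinguishes types from
pointers. If the traversal covers $g$ gates and $e$ wires, it makes $e+1$ visits and
so writes $e+1-g\le s+1$ pointers. Types and flags take $O(s)$ bits. For large $n$,
the total length is at most
\[
(s+1)(n-\log n+2)+O(s)\;\le\;N-s\log n+O(s)\;\le\;N-1 .
\]
The description is self-delimiting, so it can be padded to $N-1$ bits. The function
$\TT_n$ decodes its input and evaluates the circuit on all of $\bs{n}$. It returns
$0^N$ if the input describes no circuit.
\end{proof}

\section{Scoring the GGM Tree}\label{sec:tree}

Fix $n\ge1$ and $C\colon\bs{n}\to\bs{n+1}$. Let $F$ lengthen a string by applying $C$
to its first $n$ bits:
\[
F(u\circ r):=C(u)\circ r\qquad\text{for }u\in\bs{n},\ r\in\bs{*}.
\]

\subsection{The Tree and Its Scores}

\begin{definition}[The tree]\label{def:tree}
A \emph{node} is a pair $(a,w)$ of binary strings, its \emph{address} and its
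\emph{label}, of one of three kinds.
\begin{itemize}
\item A \emph{leaf} has $|a|=|w|=n$. It has no children.
\item A \emph{stretch node} has $|a|<n$ and $n\le|w|<2n$. Its only child is
$(a,F(w))$.
\item A \emph{split node} has $|a|<n$ and $|w|=2n$. Its children are $(a\circ0,w^L)$
and $(a\circ1,w^R)$, where $w^L$ and $w^R$ are the left and right halves of $w$.
\end{itemize}
For $x\in\bs{n}$, the tree rooted at $(\eps,x)$ has one leaf for each address in
$\bs{n}$, at depth $D:=n(n+1)$. The \emph{diagonal path} of $x$ is the path
$(a_0,w_0),\dots,(a_D,w_D)$ from $(\eps,x)$ to the leaf with address $a_D=x$. We set
$d(x):=w_D$.
\end{definition}

Given $x$, the diagonal path and $d(x)$ can be computed with $n^2$ evaluations of $C$.

\begin{definition}[Scores]\label{def:score}
The \emph{score} of a node is the string
\[
S(a,w):=
\begin{cases}
w\oplus d(a) & \text{at a leaf},\\
S(a,F(w))\circ w & \text{at a stretch node},\\
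S(a\circ0,w^L)\circ S(a\circ1,w^R) & \text{at a split node}.
\end{cases}
\]
Its length depends only on $|a|$ and $|w|$. A string $z$ \emph{beats} the node
$(a,w)$ if $|z|=|w|$ and $S(a,z)>S(a,w)$. A node is \emph{beaten} if some string
beats it.
\end{definition}

\subsection{Comparing Two Scores}

\begin{lemma}[Scores are easy to compare]\label{lem:compare}
Let $(a,w)$ and $(a,z)$ be nodes with $|w|=|z|$ and $w\ne z$. Their scores are
different, and one can decide which is larger in time $\poly(n)$ with oracle $C$.
\end{lemma}

\begin{proof}
The two nodes have the same kind and height, and we use induction on the height. At
leaves, compute $d(a)$ and compare the distinct strings $w\oplus d(a)$ and
$z\oplus d(a)$. At stretch nodes, if $F(w)=F(z)$, then the scores compare as $w$ and
$z$ do. Otherwise the children have different scores by induction, and these decide
the comparison. At split nodes, the left children decide in the same way if
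$w^L\ne z^L$. Otherwise $w^R\ne z^R$, and the right children decide. Each case makes
at most one recursive call, and the height is at most $D$.
\end{proof}

In particular, exactly one seed $x_\star\in\bs{n}$ maximizes $S(\eps,x)$.

\subsection{Finding a Non-Output}

\begin{lemma}[The first beaten node]\label{lem:first}
Some node on the diagonal path of $x_\star$ is beaten. If $z$ beats the first such
node, then $|z|\ge n+1$ and the first $n+1$ bits of $z$ are a non-output of $C$.
\end{lemma}

\begin{proof}
The path ends at $(x_\star,d(x_\star))$. This leaf has score $0^n$, so every other
$n$-bit label beats it. The root is not beaten, by the choice of $x_\star$. Hence
there is a first beaten node $(a_i,w_i)$, and it has a parent $(a,w)$ on the path
that is not beaten. Let $z$ beat $(a_i,w_i)$.

Suppose the parent is a split node. Replacing the half of $w$ that goes to this child
by $z$ increases one block of $S(a,w)$ and leaves the other unchanged. So the parent
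is beaten, a contradiction.

The parent is therefore a stretch node, so $(a_i,w_i)=(a,F(w))$ and
$|z|=|w|+1\ge n+1$. Suppose $z=C(u)\circ r$ for some $u\in\bs{n}$ and some $r$. Then
$w':=u\circ r$ satisfies $|w'|=|w|$ and $F(w')=z$, and
\[
S(a,w')=S(a,z)\circ w'\;>\;S(a,F(w))\circ w=S(a,w).
\]
Again the parent is beaten, a contradiction.
\end{proof}

\section{Circuit Lower Bounds for \texorpdfstring{$\StE$}{S2E}}\label{sec:lb}

\subsection{A Single-Valued \texorpdfstring{$\FStP$}{FS2P} Algorithm for Range
Avoidance}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
A witness encodes a triple $(x,i,z)$ with $x\in\bs{n}$, $0\le i\le D$, and
$|z|\le2n$. This takes $3n+O(\log n)$ bits. A witness is \emph{valid} if it is well
formed and $z$ beats the node $(a_i,w_i)$ on the diagonal path of $x$. We rank valid
witnesses by preferring
\begin{center}
the larger $S(\eps,x)$, \quad then the smaller $i$, \quad then the smaller $z$.
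\end{center}
The verifier $V$ discards invalid witnesses, takes the best remaining one, and prints
the first $n+1$ bits of its $z$. (If none remains or $z$ is too short, it prints
$0^{n+1}$.) By Lemma~\ref{lem:compare}, both the validity test and the ranking take
polynomial time, and distinct valid triples never tie.

Let $i_\star$ be the index of the first beaten node on the diagonal path of
$x_\star$, and let $z_\star$ be the least string that beats it. By
Lemma~\ref{lem:first}, these exist and $z_\star$ begins with a non-output $y_C$
of~$C$. The triple $\pi_\star:=(x_\star,i_\star,z_\star)$ is valid, and by its
definition it ranks above every other valid triple. So $V$ prints $y_C$ whenever one
of its two witnesses is $\pi_\star$.
\end{proof}

\begin{remark}
Place the invalid witnesses last, in lexicographic order. The ranking then becomes a
polynomial-time linear order whose first element contains a non-output. This recovers
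the reduction of~\cite{KP24} from \Avoid{} to the linear ordering principle, with an
order on strings of length $3n+O(\log n)$.
\end{remark}

\subsection{Lower Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an oracle $\oracle$, possibly empty. For $n\ge1$ and $N=2^n$, apply
Theorem~\ref{thm:avoid} to the function $\TT_n\colon\bs{N-1}\to\bs{N}$ of
Fact~\ref{fact:tt}, and let $y_n\in\bs{N}$ be the resulting non-output. Let $L$ be
the language with truth table $y_n$ on inputs of length $n$. By Fact~\ref{fact:tt},
for all large $n$, no $\oracle$-oracle circuit of size at most $2^n/n$ has this truth
table.

On input $u\in\bs{n}$, let $W(u,\pi_1,\pi_2)$ return the bit of
$V^{\TT_n}(1^{N-1},\pi_1,\pi_2)$ indexed by $u$. This takes time $\poly(N)=2^{O(n)}$
with oracle $\oracle$. By sending $\pi_\star$, either prover forces the answer $L(u)$.
Hence $L\in\StE^{\oracle}$.
\end{proof}

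The other lower bounds of~\cite{CHR24}, and their pseudodeterministic algorithm,
follow in the usual way. Here we use Cai's theorem~\cite{Cai07} that
$\StP\subseteq\mathsf{ZPP}^{\NP}$, whose proof relativizes.

\begin{corollary}\label{cor:rest}
The following hold relative to every oracle.
\begin{enumerate}
\item Theorem~\ref{thm:main} remains true with $\Sigma_2\mathsf{E}\cap\Pi_2\mathsf{E}$
or $\mathsf{ZPE}^{\NP}$ in place of $\StE$.
\item There is a randomized polynomial-time algorithm with an $\NP$ oracle that, on
every instance $C$ of \Avoid{}, prints $y_C$ with probability at least $2/3$ and
prints $\bot$ otherwise.
\item $\StE\not\subseteq\mathsf{TIME}[2^{kn}]/_{2^n-\alpha(n)}$ for every integer
$k\ge1$ and every $\alpha(n)\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The first class contains $\StE$ by Definition~\ref{def:S2}, and the second does
by Cai's theorem and padding.

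(2) By Theorem~\ref{thm:avoid}, the language
$\{(C,j):\text{bit $j$ of $y_C$ is }1\}$ is in $\StP$, and hence in
$\mathsf{ZPP}^{\NP}$. Compute each of the $n+1$ bits with failure probability at most
$1/(3n+3)$.

(3) Repeat the proof of Theorem~\ref{thm:main} with the following map in place of
$\TT_n$. On an input of the form $1^e0\circ\beta\circ10^j$, run the $e$-th machine
with advice $\beta$ for $2^{(k+1)n}$ steps on each $n$-bit string, and list which runs
accept. On other inputs, return $0^N$. For fixed $e$ and large $n$ we have
$\alpha(n)\ge e+3$, so any advice of length at most $2^n-\alpha(n)$ fits in an input
of length $N-1$. Thus the truth tables of each language in the advice class lie in
the range for all large $n$.
\end{proof}

\end{document}
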